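\documentclass[11pt,twoside]{article}

\usepackage{amsfonts,amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\par\noindent{\it Proof.}\ }{\hfill$\Box$\par\bigskip}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Gr{{\mathbf G}}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\rk{{\rm rk}}

\title{On difference sets without one--dimensional subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
Annotation.
\end{center}

{\it \small
Green asked how large an open set $A\subseteq \T^d$ can be if $A-A$ contains no one--dimensional subgroup. We show that the supremum of the measures is $1/2$ in every dimension, and that it is attained only for $d=1$. We also prove a quantitative version in $\F_p^d$. It replaces the factor $(\log p)^{o(1)}$ in Ruzsa's bound for arithmetic progressions in sumsets by $(\log\log p)^{1/3}$, and refines the bound of Croot, Ruzsa and Schoen for sparse sets in the same way.
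}

\section{Introduction}

A classical question of additive combinatorics is how much linear structure the sumset or the difference set of a dense set must have. Bourgain \cite{Bourgain} proved that if $A\subseteq \F_p$ has density $\delta$, then $A+A$ contains an arithmetic progression of length $\exp(c(\delta)(\log p)^{1/3})$. Green \cite{Green_AP} raised the exponent to $1/2$, and Croot, {\L}aba and Sisask \cite{CLS} improved the dependence on $\delta$. In $\F_2^n$ the sumset contains a subspace of dimension $\gg \delta n$, see \cite{Sanders}, and \cite{JK} for a recent account. The limits of such results are shown by the {\it niveau sets} of Ruzsa \cite{Ruzsa}.

\begin{theorem}[Ruzsa]
Let $\eps>0$ and let $p$ be a sufficiently large prime. Then there is a symmetric set $A\subseteq \F_p$, $|A|\ge (1/2-\eps)p$, such that $A+A$ contains no arithmetic progression of length $\exp((\log p)^{2/3+\eps})$.
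\label{t:Ruzsa}
\end{theorem}

Sparse sets were studied by Croot, Ruzsa and Schoen \cite{CRS}. They showed that for $A\subseteq \{1,\dots,N\}$ with $|A|\ge N^{1-\theta}$ and $N$ large, the set $A+A$ contains a progression of length $\gg 1/\theta$, and that it need not contain one of length $\exp(\theta^{-2/3-o(1)})$, where $\theta\to 0$.

In his survey \cite[Problem 9.7]{Green_models} Green posed a continuous form of the question.

\medskip
{\it What is the measure of the largest open subset $A$ of the torus $\T^d$ for which $A-A$ does not contain a $1$--dimensional subgroup?}
\medskip

The cube $(0,1/2)^d$ gives the lower bound $2^{-d}$, and no convex set does better (see the appendix). The results in $\F_2^n$ also point to an answer that tends to zero with $d$. The purpose of this note is to solve the problem. The answer turns out to be independent of the dimension.

\begin{theorem}
Let $d$ be a positive integer.

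$1)$ For any $\eps>0$ there is a symmetric open set $A\subseteq \T^d$ of measure greater than $1/2-\eps$ such that $A-A$ contains no curve of length $\eps$ and curvature at most $1/\eps$. In particular, $A-A$ contains no coset of a one--dimensional subgroup.

$2)$ If a set $A\subseteq \T^d$ has measure at least $1/2$, then $A-A$ contains a closed subgroup of dimension $d-1$.

Thus the supremum in Green's problem equals $1/2$, and it is attained if and only if $d=1$.
\label{t:main}
\end{theorem}

Our second result is a quantitative version of the first part for finite groups.

\begin{theorem}
For any $\eps\in(0,1/2)$ there is $C(\eps)>0$ with the following property. Let $\Lambda\ge 3$ and
\begin{equation}\label{f:L}
    L=\big\lceil \exp\big(C(\eps)\,\Lambda^{2/3}(\log \Lambda)^{1/3}\big)\big\rceil \,.
\end{equation}
Let $p\ge L$ be a prime, $\Gr=\F_p^d$, and let $s$ be a positive integer such that $s\Lambda\ge \log |\Gr|$. Then there is a symmetric set $A\subseteq \Gr$, $|A|\ge (1/2-\eps)^s|\Gr|$, such that $A-A=A+A$ contains no arithmetic progression of length $L$.
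\label{t:finite}
\end{theorem}

\begin{corollary}
$1)$ For any $\eps\in(0,1/2)$ and any sufficiently large prime $p$ there is a symmetric set $A\subseteq\F_p$, $|A|\ge(1/2-\eps)p$, such that all progressions in $A+A$ have length at most
\[
    \exp\big(O_\eps\big((\log p)^{2/3}(\log\log p)^{1/3}\big)\big)\,.
\]

$2)$ For any $\theta\in(0,1/2)$ and any sufficiently large $N$ there is $A\subseteq\{1,\dots,N\}$, $|A|\ge N^{1-\theta}$, such that all progressions in $A+A$ have length at most
\[
    \exp\big(O\big(\theta^{-2/3}\log^{1/3}(1/\theta)\big)\big)\,.
\]

$3)$ For any sufficiently large prime $p$ and any $d$ there is a set $A\subseteq\F_p^d$ of density at least
\[
    \frac14\exp\left(-O\left(d\,\sqrt{\frac{\log\log p}{\log p}}\right)\right)
\]
such that $A-A$ contains no affine line.
\label{c:finite}
\end{corollary}

The first two parts refine the bounds stated in \cite{Ruzsa} and \cite{CRS}. The gain is in the lower order factor only, and the gap between the exponents $1/2$ and $2/3$ remains open. The third part shows that for a fixed large $p$ the discrete cube, whose density is about $2^{-d}$, is exponentially far from optimal.

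All our sets come from the niveau sets of \cite{Ruzsa}, that is, from level sets of a sum of cosines. Related constructions were used in the theory of recurrence by K\v{r}\'{\i}\v{z} \cite{Kriz} and Griesmer \cite{Griesmer}. Our task is to choose the frequencies. A niveau set with $n$ frequencies tolerates about $\sqrt n$ frequencies that are out of control. If the frequencies are in general position in $\Z^d$, then at most $d-1$ of them can be almost orthogonal to a given direction, and this number does not grow with $n$. The other frequencies are handled by the usual nested intervals argument for lacunary sequences, see, e.g., \cite{Katznelson}. In the finite case we take random homomorphisms into a torus, as in \cite{GW}, and use a version of Kronecker's theorem which allows a few relations between the frequencies.

\section{Definitions and preliminaries}
\label{sec:def}

Put $\T=\R/\Z$ and $e(x)=e^{2\pi i x}$, and let $\|x\|$ be the distance from $x$ to the nearest integer. For $x\in\T^n$ we write
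\[
    \|x\|_1=\sum_{i=1}^n\|x_i\|\,,
\]
and we put $h=(1/2,\dots,1/2)\in\T^n$. The Haar probability measure on any torus is denoted by $\mu$, and $|\cdot|$ is the Euclidean norm. For a prime $p$ let $\T_p=p^{-1}\Z/\Z\subseteq\T$.

A set $A$ is {\it symmetric} if $A=-A$, and in this case $A+A=A-A$. All arithmetic progressions have nonzero common difference. A {\it circle} in $\T^d$ is the image of a line $\R v$, where $v\in\Z^d\setminus\{0\}$. Any closed subgroup of $\T^d$ of positive dimension contains a circle. By a {\it curve of length $\eps$ and curvature at most $1/\eps$} we mean the image in $\T^d$ of a $C^2$ map $\gamma:[0,\eps]\to\R^d$ such that
\begin{equation}\label{def:curve}
    |\gamma'(t)|=1\,,\qquad |\gamma''(t)|\le 1/\eps\,,\qquad t\in[0,\eps]\,.
\end{equation}
Straight segments are a particular case.

We need the Berry--Esseen theorem \cite[Chapter XVI.5]{Feller}. Let $X_1,\dots,X_n$ be independent identically distributed random variables with mean zero and variance $\sigma^2>0$. Then the distribution function of $(X_1+\dots+X_n)/(\sigma\sqrt n)$ differs from the standard normal one by at most
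\begin{equation}\label{f:BE}
    \frac{3\,\mathbb{E}|X_1|^3}{\sigma^3\sqrt n}\,.
\end{equation}

Logarithms are natural. The notation $X\ll Y$ means $X=O(Y)$, and a subscript shows the parameter on which the implied constant may depend. We write $[n]=\{1,\dots,n\}$.

\section{Some results on niveau sets}
\label{sec:niveau}

We first recall that a set of measure almost $1/2$ in $\T^n$ can have a difference set which misses a large $\ell_1$--ball. After that we give two ways to reach such a ball, one along a curve and one along a progression.

\subsection{The basic construction}

\begin{definition}
For a positive integer $n$ and a real $\rho>0$ put
\[
    \Omega_n(\rho)=\Big\{x\in\T^n ~:~ \sum_{i=1}^n\cos 2\pi x_i>\pi\rho\Big\}\,.
\]
\end{definition}

This set is open and symmetric. If it is nonempty, then it contains zero. The next lemma is the mechanism behind Theorem \ref{t:Ruzsa}.

\begin{lemma}
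Let $\Omega=\Omega_n(\rho)$.

$1)$ If $y\in\T^n$ and $\|y-h\|_1\le\rho$, then $y\notin\Omega-\Omega$.

$2)$ Both $\mu(\Omega)$ and, for any odd prime $p$, the density of $\Omega$ in $\T_p^n$ are at least
\[
    \frac12-\frac{2\rho+5}{\sqrt n}\,.
\]
\label{l:niveau}
\end{lemma}
\begin{proof}
Put $F(x)=\sum_{i=1}^n\cos 2\pi x_i$. We have $F(x+h)=-F(x)$, and hence for any $x$
\[
    F(x+y)+F(x)=F(x+y)-F(x+h)\le 2\pi\|y-h\|_1\le 2\pi\rho\,.
\]
Thus $x$ and $x+y$ cannot both belong to $\Omega$.

Now let $u$ be uniformly distributed on $\T$ or on $\T_p$. In both cases $X=\cos 2\pi u$ has mean zero and variance $1/2$, and $\mathbb{E}|X|^3\le 1/2$. The density of the normal law with variance $n/2$ is at most $(\pi n)^{-1/2}$. By \eqref{f:BE} the probability that $F\le\pi\rho$ does not exceed
\[
    \frac12+\frac{\pi\rho}{\sqrt{\pi n}}+\frac{3\sqrt2}{\sqrt n}
    \le\frac12+\frac{2\rho+5}{\sqrt n}\,.
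\]
\end{proof}

\subsection{Lacunary frequencies in general position}

Let $n\ge d$ and put $v_i=(1,i,\dots,i^{d-1})\in\Z^d$, $i\in[n]$. By Vandermonde's formula any $d$ of these vectors are linearly independent. For an integer $Q\ge2$ define a continuous homomorphism $\Phi_Q:\T^d\to\T^n$ by
\[
    \Phi_Q(x)=(Q\,v_1\cdot x,\ Q^2\,v_2\cdot x,\ \dots,\ Q^n\,v_n\cdot x)\,.
\]

\begin{lemma}
Let $n\ge d$ and $\eps>0$. There is $Q_0=Q_0(n,d,\eps)$ such that for any $Q\ge Q_0$ and any map $\gamma$ satisfying \eqref{def:curve} one can find $t\in[0,\eps]$ with
\[
    \|\Phi_Q(\gamma(t))-h\|_1\le d\,.
\]
\label{l:curve}
\end{lemma}
\begin{proof}
Put $R=\max_i|v_i|$ and
\[
    \kappa=\frac12\ \min_{J\subseteq[n],\,|J|=d}\ \ \min_{|u|=1}\ \ \max_{i\in J}|v_i\cdot u|\,.
\]
By linear independence and compactness we have $0<\kappa\le R/2$. Let
\[
    \lambda=\min\Big\{\frac{\eps\kappa}{R},\ \frac1{nR}\Big\}\,,\qquad
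    Q_0=\max\Big\{2,\ \frac1{\kappa\lambda}\Big\}\,.
\]
These numbers do not depend on $\gamma$.

Call an index $i$ {\it good} if $|v_i\cdot\gamma'(0)|\ge2\kappa$. By the definition of $\kappa$, at most $d-1$ indices are not good. For $t\in I_0:=[0,\lambda]$ condition \eqref{def:curve} gives $|\gamma'(t)-\gamma'(0)|\le\kappa/R$. Hence for a good $i$ the real function $\varphi_i(t)=Q^i\,v_i\cdot\gamma(t)$ satisfies
\begin{equation}\label{f:derivative}
    \kappa Q^i\le|\varphi_i'(t)|\le RQ^i\,,\qquad t\in I_0\,.
\end{equation}

We construct closed intervals $I_0\supseteq I_1\supseteq\dots\supseteq I_n$ such that $I_i$ has length $\lambda Q^{-i}$ and, for every good $i$,
\begin{equation}\label{f:nested}
    \|\varphi_i(t)-1/2\|\le 1/n\,,\qquad t\in I_i\,.
\end{equation}
Suppose that $I_{i-1}$ has been chosen. If $i$ is not good, take any subinterval of the required length. If $i$ is good, then by \eqref{f:derivative} the function $\varphi_i$ is monotone on $I_{i-1}$, and its image is a closed interval of length at least $\kappa\lambda Q\ge1$. So there is $t_i\in I_{i-1}$ with $\varphi_i(t_i)\in 1/2+\Z$. Take any interval $I_i\subseteq I_{i-1}$ of length $\lambda Q^{-i}$ containing $t_i$. For $t\in I_i$ the upper bound in \eqref{f:derivative} gives $|\varphi_i(t)-\varphi_i(t_i)|\le R\lambda\le1/n$, and \eqref{f:nested} follows.

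Finally, take $t\in I_n$. Each good index contributes at most $1/n$ to $\|\Phi_Q(\gamma(t))-h\|_1$, and any other index contributes at most $1/2$. The total is at most $1+(d-1)/2\le d$.
\end{proof}

The point of Lemma \ref{l:curve} is that the radius $d$ does not depend on $n$. We also need to know that taking preimages under $\Phi_Q$ loses almost no measure.

\begin{lemma}
For any open set $\Omega\subseteq\T^n$ one has $\liminf_{Q\to\infty}\mu(\Phi_Q^{-1}(\Omega))\ge\mu(\Omega)$.
\label{l:equidistribution}
\end{lemma}
\begin{proof}
Let $m\in\Z^n\setminus\{0\}$. The first coordinate of the vector $\sum_i m_iQ^iv_i$ is $\sum_i m_iQ^i$, which is nonzero for all large $Q$. For such $Q$ we have $\int e(m\cdot\Phi_Q(x))\,d\mu(x)=0$. By Weyl's criterion the images of $\mu$ under $\Phi_Q$ converge weakly to the Haar measure on $\T^n$. For open sets weak convergence gives the required inequality.
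\end{proof}

\subsection{Kronecker's theorem with few relations}

In this subsection $n\ge2$, and we put
\begin{equation}\label{def:HPM}
    H=n^3\,,\qquad P=(2H+1)^n\,,\qquad M=P^4\,.
\end{equation}
Thus $P$ is the size of the box $B=\{-H,\dots,H\}^n$.

\begin{definition}
Let $\alpha\in\T^n$. A vector $m\in B$ is a {\rm relation} for $\alpha$ if $\|m\cdot\alpha\|\le P^{-3}$. By $\rk(\alpha)$ we denote the dimension of the real linear span of all relations for $\alpha$.
\end{definition}

The next lemma says that each independent relation costs us just one coordinate.

\begin{lemma}
For any $\alpha,y\in\T^n$ there is an integer $j$, $|j|<M$, such that
\[
    \|j\alpha-y\|_1\le\frac{\rk(\alpha)}2+1\,.
\]
\label{l:Kronecker}
\end{lemma}
\begin{proof}
Let $V\subseteq\R^n$ be the span of the relations and $r=\dim V$. As $\dim V^\perp=n-r$, there is a set of $n-r$ coordinates onto which $V^\perp$ projects surjectively. Hence we can find $z\in V^\perp$ which agrees with $y$ modulo $1$ in these coordinates. Then $\|z-y\|_1\le r/2$, and $m\cdot z=0$ for every relation $m$. It is enough to find $j$, $|j|<M$, with $\|j\alpha-z\|_1\le1$.

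Consider the trigonometric polynomial
\[
    K(x)=\prod_{i=1}^n\ \sum_{|k|\le H}\frac{\binom{2H}{H+k}}{\binom{2H}{H}}\,e(kx_i)
    =\sum_{m\in B}c_m\,e(m\cdot x)\,.
\]
Here $0<c_m\le1$ and $c_0=1$, so $K(0)\le P$. By the binomial formula and the inequality $|\cos\pi u|\le\exp(-\pi^2\|u\|^2/2)$, we have
\begin{equation}\label{f:K}
    K(x)=K(0)\prod_{i=1}^n\cos^{2H}(\pi x_i)\le P\exp\Big(-\pi^2H\sum_{i=1}^n\|x_i\|^2\Big)\,.
\end{equation}
Put $W(u)=|M^{-1}\sum_{j=1}^Me(ju)|^2$. Then $W\ge0$, $W(0)=1$ and $W(u)\le(2M\|u\|)^{-2}$. Expanding $K$, we get
\[
    \frac1{M^2}\sum_{j_1,j_2=1}^MK\big((j_1-j_2)\alpha-z\big)
    =\sum_{m\in B}c_m\,e(-m\cdot z)\,W(m\cdot\alpha)\,.
\]
The terms which correspond to relations are nonnegative, and the term $m=0$ equals one. For any other $m$ we have $W(m\cdot\alpha)\le(2P)^{-2}$. Hence the sum is at least $1-1/(4P)\ge1/2$, and there is $j$, $|j|<M$, such that $x=j\alpha-z$ satisfies $K(x)\ge1/2$. By \eqref{f:K} and the Cauchy--Schwarz inequality,
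\[
    \|x\|_1^2\le n\sum_{i=1}^n\|x_i\|^2\le\frac{n\log(2P)}{\pi^2H}
    \le\frac{\log(4n^3+2)}{\pi^2n}\le1\,.
\]
\end{proof}

A random point has few independent relations.

\begin{lemma}
Let $p\ge M$ be a prime, let $k\in[n]$, and let $\alpha$ be uniformly distributed on $\T_p^n$. Then the probability that $\rk(\alpha)\ge k$ is at most $P^{-k}$.
\label{l:rank}
\end{lemma}
\begin{proof}
Fix vectors $m_1,\dots,m_k\in B$ which are linearly independent over $\R$. Their matrix has a nonzero $k\times k$ minor, of absolute value at most $k!\,H^k\le(nH)^n<P^2<p$. Hence these vectors are independent modulo $p$ as well. It follows that $m_1\cdot\alpha,\dots,m_k\cdot\alpha$ are independent and uniformly distributed on $\T_p$. So the probability that all of $m_1,\dots,m_k$ are relations is at most
\[
    (2P^{-3}+p^{-1})^k\le(3P^{-3})^k\,.
\]
There are at most $P^k$ choices of the vectors, and $(3P^{-2})^k\le P^{-k}$.
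\end{proof}

\section{Proofs of the main results}
\label{sec:proofs}

We begin with Green's problem.

\bigskip
\noindent{\it Proof of Theorem \ref{t:main}.}
Choose $n\ge d$ with $(2d+5)/\sqrt n<\eps$ and put $\Omega=\Omega_n(d)$. By Lemma \ref{l:niveau} we have $\mu(\Omega)>1/2-\eps$. By Lemma \ref{l:equidistribution} there is $Q\ge Q_0(n,d,\eps)$ such that the symmetric open set
\[
    A=\Phi_Q^{-1}(\Omega)
    =\Big\{x\in\T^d ~:~ \sum_{i=1}^n\cos\big(2\pi Q^i(x_1+ix_2+\dots+i^{d-1}x_d)\big)>\pi d\Big\}
\]
has measure greater than $1/2-\eps$. Let $\gamma$ satisfy \eqref{def:curve}. Lemma \ref{l:curve} gives $t$ with $\|\Phi_Q(\gamma(t))-h\|_1\le d$, and then $\Phi_Q(\gamma(t))\notin\Omega-\Omega$ by Lemma \ref{l:niveau}. Since $\Phi_Q$ is a homomorphism, $\Phi_Q(A-A)\subseteq\Omega-\Omega$, and therefore $\gamma(t)\notin A-A$. Any coset of a one--dimensional subgroup contains the image of a straight segment of length $\eps$, so the first part is proved.

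Now let $\mu(A)\ge1/2$ and $D=\T^d\setminus(A-A)$. If $D$ is empty, there is nothing to prove. For $y\in D$ the sets $A$ and $A-y$ are disjoint. Hence $\mu(A)=1/2$, and the function $f=2\cdot1_A-1$ satisfies
\[
    f(x+y)=-f(x)\qquad\mbox{for almost all }x\,.
\]
The function $f$ is nonzero and has mean zero, so $\widehat f(\xi)\ne0$ for some $\xi\in\Z^d\setminus\{0\}$. Comparing the Fourier coefficients at $\xi$, we see that $e(\xi\cdot y)=-1$ for all $y\in D$. Thus $A-A$ contains the subgroup $\{y : e(\xi\cdot y)=1\}$, which has dimension $d-1$.

For $d\ge2$ this subgroup contains a circle, so the supremum $1/2$ is not attained. For $d=1$ it is attained at $A=(0,1/2)$, and we have just seen that $\mu(A)>1/2$ forces $A-A=\T$.
\hfill$\Box$

\bigskip
In a finite group there is no room for a long lacunary sequence, and we choose the frequencies at random instead.

\bigskip
\noindent{\it Proof of Theorem \ref{t:finite}.}
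Let $r$ be the least positive integer with $r^3\log(2r)\ge\Lambda$, so that $r\ll(\Lambda/\log\Lambda)^{1/3}$. Put
\[
    n=\lceil(16r/\eps)^2\rceil\,,\qquad\rho=\frac r2+1\,,\qquad\Omega=\Omega_n(\rho)\,,
\]
and define $H,P,M$ by \eqref{def:HPM}. We have
\[
    \log(2M)\ll n\log n\ll_\eps r^2\log(2r)\ll\Lambda^{2/3}(\log\Lambda)^{1/3}\,.
\]
Hence we can choose $C(\eps)$ in \eqref{f:L} so that $p\ge L\ge2M$. Further, $\log P\ge n\log n\ge r^2\log(2r)$, and therefore
\begin{equation}\label{f:P_large}
    P^{rs}\ge e^{s\Lambda}\ge|\Gr|\,,\qquad P\ge n\ge 2/\eps\,.
\end{equation}
By Lemma \ref{l:niveau} the density $\beta$ of $\Omega$ in $\T_p^n$ satisfies
\begin{equation}\label{f:beta}
    \beta\ge\frac12-\frac{r+7}{\sqrt n}\ge\frac12-\frac{8r}{\sqrt n}\ge\frac12-\frac\eps2\,.
\end{equation}

Choose homomorphisms $\Psi_1,\dots,\Psi_s:\Gr\to\T_p^n$ uniformly and independently, and consider the symmetric set
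\[
    A=\bigcap_{l=1}^s\Psi_l^{-1}(\Omega)\,.
\]
For a fixed $x\ne0$ the points $\Psi_1(x),\dots,\Psi_s(x)$ are independent and uniformly distributed on $\T_p^n$. Also, $0\in A$. Hence $\mathbb{E}|A|\ge\beta^s|\Gr|$.

Let $\mathcal E$ be the event that for every $x\ne0$ there is $l\in[s]$ with $\rk(\Psi_l(x))\le r$. By Lemma \ref{l:rank} with $k=r+1$ and by \eqref{f:P_large}, the probability that $\mathcal E$ fails is at most
\[
    |\Gr|\,P^{-(r+1)s}\le P^{-s}\le(\eps/2)^s\,.
\]
Together with \eqref{f:beta} this gives
\[
    \mathbb{E}\Big(\frac{|A|}{|\Gr|}\,1_{\mathcal E}\Big)
    \ge\Big(\frac12-\frac\eps2\Big)^s-\Big(\frac\eps2\Big)^s
    \ge\Big(\frac12-\eps\Big)^s\,.
\]
So we can fix homomorphisms for which $\mathcal E$ holds and $|A|\ge(1/2-\eps)^s|\Gr|$.

As $L\ge2M$, any progression of length $L$ in $\Gr$ contains a set $\{a+jx : |j|<M\}$ with $x\ne0$. Take $l$ such that $\rk(\Psi_l(x))\le r$, and apply Lemma \ref{l:Kronecker} with $\alpha=\Psi_l(x)$ and $y=h-\Psi_l(a)$. We find $j$, $|j|<M$, with
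\[
    \|\Psi_l(a+jx)-h\|_1\le\rho\,.
\]
By Lemma \ref{l:niveau} the point $\Psi_l(a+jx)$ does not belong to $\Omega-\Omega$, and hence $a+jx\notin A-A$.
\hfill$\Box$

\bigskip
\noindent{\it Proof of Corollary \ref{c:finite}.}
For the first part apply Theorem \ref{t:finite} with $d=s=1$ and $\Lambda=\log p$. The condition $p\ge L$ holds for large $p$.

For the second part take a prime $p$ with $2N<p\le4N$ and put
\[
    d=1\,,\qquad\eps=\frac14\,,\qquad\Lambda=\frac3\theta\,,\qquad
    s=\Big\lfloor\frac{\theta\log N}{\log4}\Big\rfloor\,.
\]
For large $N$ we have $p\ge L$ and $s\Lambda\ge\frac32\log N\ge\log p$. Theorem \ref{t:finite} gives a set $A_0\subseteq\F_p$ of density at least $4^{-s}\ge N^{-\theta}$. By averaging there is $b\in\F_p$ such that $A=\{a\in[N] : a+b\in A_0\}$ has at least $N^{1-\theta}$ elements. The common difference of a progression in $A+A$ is less than $p$ in absolute value. Reducing this progression modulo $p$ and adding $2b$, we get a progression in $A_0+A_0$. Hence its length is less than $L$.

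For the third part take $\eps=1/4$ and $\Lambda=c(\log p)^{3/2}(\log\log p)^{-1/2}$, where $c>0$ is an absolute constant so small that $L\le p$ for all large $p$. Put $s=\lceil d\log p/\Lambda\rceil$. The set from Theorem \ref{t:finite} has density at least $4^{-s}$, which is the required bound. An affine line is a progression of length $p\ge L$, so it cannot lie in $A-A$.
\hfill$\Box$

\section{Appendix}
\label{sec:appendix}

Here we check that the cube is optimal among convex sets. So the oscillating nature of the set from Theorem \ref{t:main} cannot be replaced by a better choice of a convex body.

\begin{proposition}
Let $A\subseteq\T^d$ be the image of a bounded open convex set $U\subseteq\R^d$. If $\mu(A)>2^{-d}$, then $A-A$ contains a circle.
\label{p:convex}
\end{proposition}
\begin{proof}
The volume of $U$ is at least $\mu(A)$. By the Brunn--Minkowski inequality the symmetric convex set $\{2w : w\in U-U\}$ has volume at least $4^d\mu(A)>2^d$. By Minkowski's convex body theorem it contains a vector $v\in\Z^d\setminus\{0\}$. Then $U-U$ contains the segment $[-v/2,v/2]$, and the image of this segment in $\T^d$ is a circle.
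\end{proof}

\begin{remark}
The bound on the curvature in Theorem \ref{t:main} was used to keep the set of good indices fixed along a piece of the curve. We do not know what happens if circles are replaced by arbitrary non--contractible closed curves. The cube still gives the lower bound $2^{-d}$ in this case, and our construction gives nothing.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bourgain}
J.~Bourgain, {\it On arithmetic progressions in sums of sets of integers}, in: A tribute to Paul Erd\H{o}s, Cambridge Univ. Press, 1990, 105--109.

\bibitem{CLS}
E.~Croot, I.~{\L}aba, O.~Sisask, {\it Arithmetic progressions in sumsets and $L^p$--almost--periodicity}, Combin. Probab. Comput. {\bf 22} (2013), 351--365.

\bibitem{CRS}
E.~Croot, I.~Z.~Ruzsa, T.~Schoen, {\it Arithmetic progressions in sparse sumsets}, Integers {\bf 7}(2) (2007), A10.

\bibitem{Feller}
W.~Feller, {\it An introduction to probability theory and its applications}, Vol.~II, 2nd ed., Wiley, 1971.

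\bibitem{Green_AP}
B.~Green, {\it Arithmetic progressions in sumsets}, Geom. Funct. Anal. {\bf 12} (2002), 584--597.

\bibitem{Green_models}
B.~Green, {\it Finite field models in additive combinatorics}, in: Surveys in Combinatorics 2005, London Math. Soc. Lecture Note Ser. {\bf 327}, 1--27; arXiv:math/0409420.

\bibitem{GW}
B.~Green, J.~Wolf, {\it A note on Elkin's improvement of Behrend's construction}, in: Additive Number Theory, Springer, 2010, 141--144.

\bibitem{Griesmer}
J.~T.~Griesmer, {\it Separating Bohr denseness from measurable recurrence}, Discrete Analysis (2021); arXiv:2002.06994.

\bibitem{JK}
M.~Jaber, V.~M.~Kumar, {\it Covering $\F_2^n$ with Hamming balls}, arXiv:2606.07918.

\bibitem{Katznelson}
Y.~Katznelson, {\it Chromatic numbers of Cayley graphs on $\Z$ and recurrence}, Combinatorica {\bf 21} (2001), 211--219.

\bibitem{Kriz}
I.~K\v{r}\'{\i}\v{z}, {\it Large independent sets in shift--invariant graphs: solution of Bergelson's problem}, Graphs Combin. {\bf 3} (1987), 145--158.

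\bibitem{Ruzsa}
I.~Z.~Ruzsa, {\it Arithmetic progressions in sumsets}, Acta Arith. {\bf 60} (1991), 191--202.

\bibitem{Sanders}
T.~Sanders, {\it Green's sumset problem at density one half}, Acta Arith. {\bf 146} (2011), 91--101.

\end{thebibliography}

\end{document}
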